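# Optimal Quantum Lifting for Invertible Permutations and Ideal Ciphers

Claude

*Autonomous unpublished manuscript*

## Abstract

A lifting theorem bounds the success probability of a $q$-query quantum adversary by that of a classical adversary with $k$ queries, where $k$ is the number of queries made by the challenger. For invertible random permutations and ideal ciphers on $N$ points, Cojocaru, Hhan, Liu, Yamakawa and Yun proved such a theorem with loss about $(8q+1)^{2k}$, provided $k<\sqrt N$. We show that the optimal loss is $\Theta(1+q/k)^{2k}$, and we attain it for all $k\le N/2$.

We also prove a second theorem, which lifts classical bad-event arguments. Its exponent is the number of bad events, which may be much smaller than $k$. Neither theorem has an additive error or a restriction on $q$. As applications, we obtain a strong direct product theorem for double-sided search, an $\Omega(m^{2/3}N^{1/3})$ lower bound for finding $m$ Davies–Meyer collisions, and preimage resistance of sponge and Davies–Meyer against quantum advice.

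## 1 Introduction

Hash functions built from permutations or block ciphers are usually analyzed in the random permutation model (RPM) or the ideal cipher model (ICM). In the quantum versions of these models, the adversary may evaluate the primitive and its inverse in superposition.

**Lifting theorems.** Yamakawa and Zhandry [YZ21], building on [DFM20], showed how to derive quantum security from classical security for random functions. Cojocaru, Hhan, Liu, Yamakawa and Yun [CHLYY25] extended this to the RPM and ICM. If the challenger makes $k$ classical queries, then every $q$-query quantum adversary $\mathcal A$ yields an adversary $\mathcal B$ with $k$ classical queries and

$$\Pr[\mathcal B\text{ wins}]\ \ge\ \frac{1-k^2/N}{(8q+1)^{2k}}\,\Pr[\mathcal A\text{ wins}].\tag{1}$$

For random functions, Cojocaru, Garay, Liu and Song [CGLS24] obtained the loss $4^k\binom{q+k}{k}^2$, but their $\mathcal B$ needs *quantum* queries.

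**Compressed oracles.** A second approach simulates the permutation by a quantum database [Car25]. Carolan and Majenz [CM26] proved that this simulation has error $O(q/\sqrt N)$, and deduced tight bounds for finding one preimage or one collision of sponge and Davies–Meyer. This error is additive. It therefore gives no information beyond $\sqrt N$ queries, and it dominates the exponentially small probabilities needed for direct product theorems. Inequality (1) is multiplicative, but its loss is too large to show that $k$ solutions cost $k$ times as much as one. We therefore ask:

> *What is the smallest multiplicative loss with which classical security in the RPM and ICM implies quantum security?*

### 1.1 Our Results

**The optimal loss.** We answer the question up to the constant in the base.

**Theorem 1.1 (Optimal Lifting; see Theorems 3.1 and 3.7).** *Consider an interactive game in the RPM or ICM whose challenger makes at most $k\le N/2$ classical queries. For every $q$-query quantum adversary $\mathcal A$, there is a classical adversary $\mathcal B$ with at most $k$ queries such that*

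$$\Pr[\mathcal B\text{ wins}]\ \ge\ \big(16(1+q/k)\big)^{-2k}\,\Pr[\mathcal A\text{ wins}].$$

*For every $q$ and $k$, some game requires a loss of at least $\big((1+q/k)/6\big)^{2k}$.*

The exact loss in Theorem 3.1 never exceeds that of (1). For fixed $k$ and large $q$ and $N$, it is smaller by a factor of about $8^k(k!)^2$. The proof also improves the lifting theorem for random functions, where it achieves the loss of [CGLS24] with classical queries.

**Lifting bad-event arguments.** The exponent $2k$ is necessary in general, but it can be lowered when the classical proof has more structure. Suppose that winning requires $m$ successive bad events, each a monotone property of the query transcript. Suppose also that, from any short transcript, one query triggers only the next event, and does so with probability at most $\delta$. With $Q=q+k$, the classical bound is $\binom Qm\delta^m$.

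**Theorem 1.2 (Informal; see Theorem 4.2).** *Let $b$ be a prime with $4b(b+k)\le N$, and suppose the above holds for transcripts of fewer than $bQ$ pairs. Then every $q$-query quantum adversary wins with probability at most*

$$(1-1/b)^{-5k}\,(2b)^{2m}\binom{Q+m-1}{m}^2\delta^m .$$

The choice $b=2$ suits games with $k=O(m)$. For $m=1$ and $k<b\le 2k$, the bound is $O(k^2Q^2\delta)$, so the loss is polynomial in $k$.

**Applications.** The following bounds allow inverse queries and, to our knowledge, are new. Here $S$ is the number of qubits of oracle-dependent advice. The other parameters are defined in Section 5.

| Task | Success probability |
|---|---|
| $k$ solutions of double-sided search | $O\big((1+q/k)^2r_{\max}/N\big)^k$ |
| Preimage of $\ell$-block sponge, with advice | $O\big((\ell SQ+\ell^2Q^2)/2^n+\ell^3SQ^3/2^c\big)$ |
| $m$ disjoint Davies–Meyer collisions | $O\big(Q^3/(m^2N)\big)^m$ |
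| Davies–Meyer preimage, with advice | $O\big((SQ+Q^2)/N\big)$ |

**Limitations.** Our $\mathcal B$ is query-efficient but not time-efficient. Reductions to computational assumptions should still use the simulator of [CHLYY25]. For a single sponge preimage or collision without advice, [CM26] has a better dependence on the message length than Theorem 1.2.

### 1.2 Technical Overview

**Guessing a set of positions.** The simulator of [CHLYY25] guesses, for each of the challenger's $k$ pairs, the query that first touches it. The number of guesses is of order $q^k$, and this cost is paid twice. The simulator of [CGLS24] guesses only the *set* of positions, and keeps the reprogrammed pairs in superposition.

We show that the superposition is unnecessary. The vector attached to a set $U$ of reprogrammed pairs is a sum over the pair of $U$ that was added last. The summands are orthogonal, since a query touches at most one pair. The squared norms are therefore dominated by the law of a classical Markov chain on sets, which $\mathcal B$ can run with one query per added pair.

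**A database without simulation error.** For Theorem 1.2, we compose a random permutation with independent random rotations of random blocks of $b$ points. The result is exactly uniform, and each query reads at most one rotation. We may thus apply Zhandry's compression [Zha19] to the rotations.

The adversary's state depends only on the composed permutation. This lets us average over the other points of the block being queried, and recording that block then looks like $b-1$ classical queries. A pair verified by the challenger appears in the database with probability $1-O(1/b)$, and this loss is multiplicative.

### 1.3 Related Work

Reprogramming by swaps appears in [ABKM22]. Good tuples, hit and miss queries, and the uniformity argument in Lemma 2.3 come from [CHLYY25]. Indexing the decomposition by sets of positions comes from [CGLS24]. Our sampling step is similar in spirit to gate-by-gate sampling [BGL22].

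Several works express a permutation through independent randomness and then record that randomness [MMW24, ACMT25, Car25, HHMRS26]. Path recording for general groups is developed in [FLMNW26]. For random functions, bounding quantum progress by classical transition probabilities goes back to [Zha19, CFHL21], with multi-level versions in [HM23, JZ25]. Our contribution in Section 4 is the random block construction and its purely multiplicative analysis. The moment argument for quantum advice is taken from [HJL26], which builds on [CGLQ20, Liu23].

### 1.4 Paper Organization

Section 2 fixes notation. Section 3 proves Theorem 1.1, and Section 4 proves Theorem 1.2 and its version with advice. Section 5 contains the applications. One elementary proof is deferred to Appendix A.

## 2 Preparation for the Lifting Theorems

### 2.1 Algorithms with Permutation Oracles

We treat both models at once. Let $|X|=N$ and let $\mathcal K$ be a finite key set. A *point* is an element of $\mathcal K\times X$, and a *cipher* is a key-preserving permutation of the points. The ICM uses a uniform cipher, and the RPM is the case $|\mathcal K|=1$.

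A *pair* $(x,y)$ consists of two points with the same key. A *transcript* is a set of pairs with distinct first entries and distinct second entries. We write $T\subseteq\pi$ if $\pi(x)=y$ for all $(x,y)\in T$.

A query $u$ is either $(+,x)$, with *answer* $(x,\pi(x))$, or $(-,y)$, with answer $(\pi^{-1}(y),y)$. Let $P_u$ project the direction and input registers onto $u$. We use three properties of the quantum oracle $O_\pi$:

- It is unitary.
- It commutes with every $P_u$.
- The operator $O_\pi P_u$ depends on $\pi$ only through the answer to $u$.

Superpositions over keys and directions are allowed.

A *$k$-query game* has a randomized classical challenger that makes at most $k$ classical queries, exchanges classical messages with the adversary, and then accepts or rejects. All message spaces and Hilbert spaces are of finite size or dimension, and $k\ge1$.

### 2.2 Reprogramming of Permutations

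Fix a cipher $\sigma$. The *anchor* of a query is $w(+,x)=x$ or $w(-,y)=\sigma^{-1}(y)$.

**Definition 2.1 (Good transcripts).** A transcript $T$ is *good* for $\sigma$ if $\sigma(x)\ne y'$ for all $(x,y),(x',y')\in T$. In this case the sets $\{x,\sigma^{-1}(y)\}$, for $(x,y)\in T$, are disjoint and have two elements each. We compose $\sigma$ with the corresponding transpositions:

$$\sigma[T]=\sigma\circ\prod_{(x,y)\in T}\big(x\ \ \sigma^{-1}(y)\big).$$

Then $T\subseteq\sigma[T]$, and subsets of good transcripts are good. A query $u$ *touches* $p=(x,y)$ if $w(u)\in\{x,\sigma^{-1}(y)\}$. Put

$$\Pi_p=\sum_{u\text{ touches }p}P_u,\qquad \Delta_p=O_{\sigma[\{p\}]}-O_\sigma .$$

**Lemma 2.2 (Locality).** *If $T$ is good, the projectors $\Pi_p$ for $p\in T$ are mutually orthogonal, and*

$$\Delta_p=\Pi_p\Delta_p\Pi_p,\qquad\|\Delta_p\|\le2,\qquad O_{\sigma[T]}=O_\sigma+\sum_{p\in T}\Delta_p .$$

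*Proof.* By disjointness, a query touches at most one $p\in T$. If it touches $p$, it has the same answer under $\sigma[T]$ as under $\sigma[\{p\}]$. The transposition of a pair that it does not touch has no effect on its answer. The claims follow by restricting to the range of each $P_u$. ∎

**Lemma 2.3 (Goodness and uniformity).** *Let $|T|\le k\le N/2$. For a uniform $\sigma$, the transcript $T$ is good with probability at least*

$$g:=\binom{N-k}{k}\Big/\binom Nk\ \ge\ \max\{1-k^2/N,\ 4^{-k}\}.$$

*Conditioned on this event, $\sigma[T]$ is uniform among the ciphers containing $T$.*

The proof is in Appendix A.

## 3 Optimal Quantum Lifting Theorem

**Theorem 3.1 (Quantum Lifting Theorem).** *Let $k\le N/2$, and set*

$$Z=\sum_{j=0}^k\binom qj\sqrt{8^j\binom kj}.$$

*For every $q$-query quantum adversary $\mathcal A$, there is a classical adversary $\mathcal B$ with at most $k$ queries such that, in every $k$-query game,*

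$$\Pr[\mathcal B\text{ wins}]\ \ge\ \frac g{Z^2}\,\Pr[\mathcal A\text{ wins}].$$

Since $\sqrt{\binom kj}\le\binom kj$, the binomial theorem and Vandermonde's identity give

$$Z\le(\sqrt8\,q+1)^k\qquad\text{and}\qquad Z\le8^{k/2}\binom{q+k}k .$$

The first bound shows that the theorem implies (1). The second, together with $g\ge4^{-k}$ and $32e^2<256$, gives

$$Z^2/g\le\big(16(1+q/k)\big)^{2k}.\tag{2}$$

### 3.1 Measure and Reprogram Lemma

We describe $\mathcal A$ by an initial unit vector and a finite tree with three kinds of internal nodes.

- A *query node* applies $O_\pi$ and has one child.
- A *local node* applies a measurement with Kraus operators $M_a$ and has one child per outcome $a$. It may send a message determined by $a$. Unitaries are a special case.
- A *receiving node* has one child for each possible message of the challenger.

After padding, every path from the root to a leaf has exactly $q$ query nodes. Let $\psi_h^\pi$ be the unnormalized state on arrival at node $h$. Whenever we speak of the probability of reaching $h$, the incoming messages are fixed to those on the path to $h$. For $\mathcal A^\pi$, this probability is $\|\psi_h^\pi\|^2$.

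Fix $\sigma$ and $I\subseteq[q]$. For good transcripts $U$, define vectors $\phi_h^I(U)$ recursively. At the root, $\phi^I(\emptyset)$ is the initial state and all other vectors are zero. For a child $h'$ of $h$, set

$$\phi_{h'}^I(U)=\begin{cases}M_a\,\phi_h^I(U)&\text{at a local node with outcome }a,\\ \phi_h^I(U)&\text{at a receiving node},\\ O_{\sigma[U]}\,\phi_h^I(U)&\text{at the $t$-th query, if }t\notin I,\\ \sum_{p\in U}\Delta_p\,\phi_h^I(U\setminus\{p\})&\text{at the $t$-th query, if }t\in I.\end{cases}$$

These vectors can be computed from $\sigma$ and the description of $\mathcal A$, without oracle queries. At a leaf, $\phi_h^I(U)=0$ unless $|U|=|I|$.

**Definition 3.2 (Classical simulator).** The algorithm $\mathsf{Sim}[\mathcal A,\sigma,\pi^*]$ has classical access to $\pi^*$ and proceeds as follows.

1. Let $\lambda_I=\sqrt{8^{|I|}\binom k{|I|}}$. Choose $I\subseteq[q]$ with $|I|\le k$ with probability $\lambda_I/Z$. Start at the root with $U=\emptyset$.
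2. At an internal node $h$, compute $\phi=\phi_h^I(U)$, and abort if $\phi=0$. Otherwise:
   - At a local node, go to child $a$ with probability $\|M_a\phi\|^2/\|\phi\|^2$ and send its message, if any.
   - At a receiving node, follow the challenger's message.
   - At the $t$-th query with $t\notin I$, go to the child.
   - At the $t$-th query with $t\in I$, sample $u$ with probability $\|P_u\phi\|^2/\|\phi\|^2$. According to a fair coin, ask $\pi^*$ either $(+,w(u))$ or $(-,\sigma(w(u)))$, and let $p$ be the answer. Abort if $p\in U$ or $U\cup\{p\}$ is not good. Otherwise add $p$ to $U$ and go to the child.

The simulator makes at most $|I|\le k$ queries.

**Lemma 3.3 (State decomposition).** *If $T$ is good and $h$ comes after $t$ queries, then*

$$\psi_h^{\sigma[T]}=\sum_{I\subseteq[t]}\ \sum_{U\subseteq T}\phi_h^I(U).$$

*Proof.* We use induction along the tree. The claim holds at the root, and linearity preserves it at local and receiving nodes. At query $t+1$, Lemma 2.2 gives

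$$O_{\sigma[T]}\phi_h^I(U)=O_{\sigma[U]}\phi_h^I(U)+\sum_{p\in T\setminus U}\Delta_p\phi_h^I(U).$$

Sum over $U\subseteq T$. The first terms give $\sum_U\phi_{h'}^I(U)$. Since $\phi_h^I=\phi_h^{I\cup\{t+1\}}$, the second terms give $\sum_U\phi_{h'}^{I\cup\{t+1\}}(U)$. ∎

**Lemma 3.4 (Classical domination).** *Let $\beta_h^I(U)$ be the probability, given $I$, that the simulator reaches $h$ holding $U$. For every good $U\subseteq\pi^*$,*

$$\beta_h^I(U)\ge8^{-|U|}\|\phi_h^I(U)\|^2 .$$

*Proof.* The claim holds at the root. At any node other than a query in $I$, a zero vector stays zero, and otherwise both sides are multiplied by the same factor.

Consider a query in $I$, and let $p=(x,y)\in U$. If the sampled $u$ touches $p$, then $w(u)=x$ or $\sigma(w(u))=y$. Because $p\in\pi^*$, the simulator then obtains $p$ with probability at least $1/2$. Hence

$$\begin{aligned}\beta_{h'}^I(U)&\ge\sum_{p\in U}8^{-(|U|-1)}\cdot\tfrac12\,\|\Pi_p\phi_h^I(U\setminus\{p\})\|^2\\&\ge8^{-|U|}\sum_{p\in U}\|\Delta_p\phi_h^I(U\setminus\{p\})\|^2\ =\ 8^{-|U|}\|\phi_{h'}^I(U)\|^2 .\end{aligned}$$

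The first step uses the induction hypothesis. The second uses $\Delta_p=\Delta_p\Pi_p$ and $\|\Delta_p\|\le2$. The last holds because the operators $\Delta_p$ for $p\in U$ have orthogonal ranges. ∎

**Lemma 3.5 (Measure and Reprogram).** *Let $T\subseteq\pi^*$ be good for $\sigma$, with $|T|\le k$. The simulator reaches each leaf $h$ with probability at least $Z^{-2}\|\psi_h^{\sigma[T]}\|^2$.*

*Proof.* Let $\beta^I$ be the probability of reaching $h$ given $I$. In Lemma 3.3, only sets with $|I|\le k$ contribute, each through at most $\binom k{|I|}$ transcripts $U$. The Cauchy–Schwarz inequality, Lemma 3.4 and concavity give

$$\|\psi_h^{\sigma[T]}\|\le\sum_I\sqrt{\binom k{|I|}\sum_{U\subseteq T}\|\phi_h^I(U)\|^2}\le\sum_I\lambda_I\sqrt{\beta^I}\le Z\sqrt{\sum_I\frac{\lambda_I}Z\beta^I}.$$

The last sum is the probability of reaching $h$. ∎

### 3.2 Proof of the Lifting Theorem

*Proof of Theorem 3.1.* The adversary $\mathcal B^{\pi^*}$ samples a uniform $\sigma$ and runs $\mathsf{Sim}[\mathcal A,\sigma,\pi^*]$. It does not depend on the challenger, so we may fix the challenger's coins.

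For a leaf $h$, let $\mathcal T_h$ consist of the transcripts $T$ with the following property. Given the adversary's messages on the path to $h$ and oracle answers from $T$, the challenger sees exactly $T$, sends the messages on that path, and accepts. A cipher contains at most one member of $\mathcal T_h$, so

$$\Pr[\mathcal A\text{ wins}]=\sum_h\sum_{T\in\mathcal T_h}\Pr_\pi[T\subseteq\pi]\cdot\mathbb E_{\pi\supseteq T}\|\psi_h^\pi\|^2 .$$

Replacing $\|\psi_h^\pi\|^2$ by the probability that $\mathcal B^\pi$ reaches $h$ gives a lower bound on $\Pr[\mathcal B\text{ wins}]$. For every $\pi^*\supseteq T$, Lemmas 3.5 and 2.3 give

$$\Pr[\mathcal B^{\pi^*}\text{ reaches }h]\ge Z^{-2}\,\mathbb E_\sigma\big[\mathbf 1\{T\text{ good}\}\,\|\psi_h^{\sigma[T]}\|^2\big]\ge\frac g{Z^2}\,\mathbb E_{\pi\supseteq T}\|\psi_h^\pi\|^2 .$$

Comparing the two sums term by term proves the theorem. ∎

**Remark 3.6 (Random functions).** Let $\sigma$ be a random function, call every partial function good, and let $\sigma[T]$ overwrite $\sigma$ with $T$. A pair $(x,y)$ is touched only by the query $x$, so the simulator asks the sampled query and needs no coin. The same proof then applies with $g=1$ and with $4$ in place of $8$. The loss is at most $4^k\binom{q+k}k^2$, with a classical $\mathcal B$.

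### 3.3 Optimality

**Theorem 3.7.** *For all $q\ge0$ and $k\ge1$, there are a $k$-query game in the RPM and a $q$-query quantum adversary $\mathcal A$ such that every $\mathcal B$ with $k$ classical queries satisfies*

$$\Pr[\mathcal A\text{ wins}]>\big((1+q/k)/6\big)^{2k}\,\Pr[\mathcal B\text{ wins}].$$

*Proof.* Let $X=\mathbb Z_N$, and let $r=\rho N$ for a fixed rational $\rho\in(0,1)$. Call $x$ *marked* if $\pi(x)-x\in\{0,\dots,r-1\}$. The game asks for $k$ distinct marked points.

Together, $\mathcal B$ and the challenger make at most $2k$ queries. Each reveals a new marked point with conditional probability at most $r/(N-2k)$. Thus

$$\Pr[\mathcal B\text{ wins}]\le\binom{2k}k\Big(\frac r{N-2k}\Big)^k.\tag{3}$$

The adversary $\mathcal A$ runs $k$ independent Grover searches. Each has $t=\lfloor q/2k\rfloor$ iterations, and each iteration uses two queries. If a fraction $\rho'$ of the points is marked, a search succeeds with probability $\sin^2((2t+1)\arcsin\sqrt{\rho'})$ and then returns a uniform marked point [BBHT98].

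Two distinct points are both marked with probability at most $r^2/(N(N-1))$. So $\rho'$ has mean $\rho$ and variance $O(1/N)$. As $N\to\infty$, it follows that

$$\Pr[\mathcal A\text{ wins}]\to\sin^{2k}\big((2t+1)\arcsin\sqrt\rho\big).$$

Now let $\rho\to0$. The ratio of this probability to the bound (3) tends to $(2t+1)^{2k}/\binom{2k}k$. Finally, $\binom{2k}k<4^k$ and $2t+1\ge\max\{1,q/k-1\}\ge(1+q/k)/3$. ∎

Playing this game under one fixed key gives the same bound in the ICM.

## 4 Quantum Lifting Theorem for Bad-Event Arguments

A *potential* is a nonnegative function $\Phi$ on transcripts that is monotone under inclusion. Its *drift* is

$$\partial\Phi(D)=\max_u\frac1N\sum_p\big(\Phi(D\cup\{p\})-\Phi(D)\big),$$

where $p$ ranges over the answers to $u$ for which $D\cup\{p\}$ is a transcript. There are at most $N$ such answers. Any bound on the expected increase of $\Phi$ under one classical query is therefore a bound on $\partial\Phi$.

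**Definition 4.1 (Ladders).** An *$(m,\epsilon,H)$-ladder* for a game, where $m\ge1$, is a sequence of potentials $\Phi_0,\dots,\Phi_m$ such that:

1. $\Phi_0\equiv\epsilon$, and $\partial\Phi_i(D)\le\Phi_{i-1}(D)$ whenever $i\ge1$ and $|D|<H$.
2. $\Phi_i(\emptyset)=0$ for $i\ge1$.
3. $\Phi_m(T)\ge1$ for every transcript $T$ that the challenger can see in an accepting run.

In the setting of Theorem 1.2, take $\Phi_i$ to be $\delta^{m-i}$ times the indicator that the first $i$ bad events have occurred.

**Theorem 4.2 (Ladder Lifting Theorem).** *Let $b$ be a prime with $4b(b+k)\le N$. Put $Q=q+k$ and $\eta=(1-1/b)^{5k}$. If a $k$-query game has an $(m,\epsilon,bQ)$-ladder, then every $q$-query quantum adversary wins with probability at most*

$$\eta^{-1}(2b)^{2m}\binom{Q+m-1}m^2\epsilon .$$

### 4.1 Databases from Random Blocks

Let $\nu=\lfloor(b-1)N/b^2\rfloor$ and $\mathcal E=\mathcal K\times[\nu]$. A *frame* $F$ consists of a uniform cipher $\sigma$ and, independently, uniformly random distinct points $a_{e,l}$ for $e\in\mathcal E$ and $l\in\mathbb Z_b$. The point $a_{e,l}$ has the same key as $e$. The points $(a_{e,l})_l$ form *block $e$*. For each key, at least $N/b$ points lie in no block.

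Let $\tau_e$ be the cycle $a_{e,l}\mapsto a_{e,l+1}$. For $z\in\mathbb Z_b^{\mathcal E}$, put

$$\sigma_z=\sigma\circ\prod_e\tau_e^{z_e}.$$

For fixed blocks and fixed $z$, this cipher is uniform. The answer of $\sigma_z$ to a query $u$ depends only on $z_e$ if $w(u)$ lies in block $e$. It does not depend on $z$ if $w(u)$ lies in no block.

For $s\in\mathbb Z_b$, define

$$L_e(s)=\{(a_{e,l},\sigma(a_{e,l+s})):l\ne0\},\qquad L_e(\bot)=\emptyset .$$

A string $d\in(\mathbb Z_b\cup\{\bot\})^{\mathcal E}$ determines the transcript $D(d)=\bigcup_eL_e(d_e)$.

For a family of vectors $\psi=(\psi^\pi)_\pi$, not necessarily normalized, set

$$\hat\psi(d)=\sum_z\Big(\prod_e\kappa(d_e,z_e)\Big)\psi^{\sigma_z},\qquad\kappa(\bot,s')=\frac1b,\qquad\kappa(s,s')=\frac{\mathbf 1\{s=s'\}-1/b}{\sqrt b}.$$

On one coordinate, this map sends $(\alpha_s)_s$ to the mean $\bar\alpha$ and the vectors $(\alpha_s-\bar\alpha)/\sqrt b$. Their squared norms add up to $\frac1b\sum_s\|\alpha_s\|^2$. Applying this to every coordinate gives

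$$\sum_d\|\hat\psi(d)\|^2=\mathbb E_z\|\psi^{\sigma_z}\|^2.\tag{4}$$

For a potential $\Phi$, define

$$\|\psi\|_\Phi^2=\mathbb E_F\sum_d\Phi(D(d))\,\|\hat\psi(d)\|^2 .$$

Isometries that do not depend on $\pi$ preserve this quantity. By (4), it equals $\epsilon\,\mathbb E_\pi\|\psi^\pi\|^2$ when $\Phi\equiv\epsilon$.

We say that $\psi$ has *degree at most $t$* if it is a combination, with vector coefficients, of indicators $\mathbf 1\{T\subseteq\pi\}$ with $|T|\le t$. A query raises the degree by at most one. Each such indicator, evaluated at $\sigma_z$, depends on at most $t$ coordinates of $z$. Since $\sum_{s'}\kappa(s,s')=0$ for $s\ne\bot$, a family of degree at most $t$ satisfies

$$\hat\psi(d)=0\quad\text{if $d$ has more than $t$ entries other than $\bot$.}\tag{5}$$

**Lemma 4.3 (Verified pairs are recorded).** *Let $\Lambda_T$ be mutually orthogonal projectors, indexed by transcripts with $|T|\le k$ and $\Phi(T)\ge1$. Suppose that $\Lambda_T\psi^\pi=0$ unless $T\subseteq\pi$. Then*

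$$\|\psi\|_\Phi^2\ge\eta\sum_T\mathbb E_\pi\|\Lambda_T\psi^\pi\|^2 .$$

*Proof.* Orthogonality gives $\|\psi\|_\Phi^2\ge\sum_T\|\Lambda_T\psi\|_\Phi^2$, so it suffices to treat one family $\chi=\Lambda_T\psi$.

Say that the blocks *cover* $T$ if every first entry of $T$ is some $a_{e,l}$ with $l\ne0$. Examine these entries one at a time. Each is covered with conditional probability at least

$$\frac{(b-1)\nu-k}N\ge\Big(1-\frac1b\Big)^2-\frac{b+k}N\ge\Big(1-\frac1b\Big)^2-\frac1{4b}\ge\Big(1-\frac1b\Big)^3 .$$

So $T$ is covered with probability at least $(1-1/b)^{3k}$, independently of $\sigma$.

Fix a frame that covers $T$, and let $J$ be the set of blocks containing its first entries. The condition $T\subseteq\sigma_z$ either never holds or is equivalent to $z_J=s$ for a single $s\in\mathbb Z_b^J$. In the second case, every $d$ with $d_J=s$ satisfies $D(d)\supseteq T$. Moreover, $\chi^{\sigma_z}$ vanishes unless $z_J=s$. Applying (4) to the coordinates outside $J$ gives

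$$\sum_d\Phi(D(d))\|\hat\chi(d)\|^2\ge\Big(\frac{(1-1/b)^2}b\Big)^{|J|}\mathbb E_{z:\,z_J=s}\|\chi^{\sigma_z}\|^2\ge(1-1/b)^{2k}\,\mathbb E_z\|\chi^{\sigma_z}\|^2 .$$

In the first case the right-hand side is zero, so the outer inequality still holds. Averaging over $\sigma$ and then over the blocks proves the lemma. ∎

**Lemma 4.4 (One query).** *Let $\Phi_0,\dots,\Phi_m$ satisfy condition 1 of Definition 4.1. Let $\psi$ have degree at most $t$, where $b(t+1)\le H$, and write $O\psi=(O_\pi\psi^\pi)_\pi$. Then for every $i$,*

$$\|O\psi\|_{\Phi_i}\le\sum_{j=0}^i(2b)^j\,\|\psi\|_{\Phi_{i-j}} .$$

*Proof.* We isolate the queried block, apply a symmetry, and then average over the points of that block.

**Isolating the block.** Let $u$ be a query, $e$ a block index, and $d'$ a string indexed by $\mathcal E\setminus\{e\}$. Write $D=D(d')$ and

$$\alpha_s=P_u\sum_{z:\,z_e=s}\Big(\prod_{e'\ne e}\kappa(d'_{e'},z_{e'})\Big)\psi^{\sigma_z}.$$

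For a quantity $f$ depending on $(F,u,e,d')$, put

$$\langle f\rangle=\sum_{u,e,d'}\mathbb E_F\big[\mathbf 1\{w(u)\text{ lies in block }e\}\,f\big].$$

For any potential $\Phi$, let $G_s=\Phi(D\cup L_e(s))-\Phi(D)\ge0$. The one-coordinate form of (4) gives

$$\|\psi\|_\Phi^2=Y+\Big\langle\Phi(D)\,\frac1b\sum_s\|\alpha_s\|^2\Big\rangle+\Big\langle\frac1b\sum_sG_s\|\alpha_s-\bar\alpha\|^2\Big\rangle,\tag{6}$$

where $Y\ge0$ collects the terms in which $w(u)$ lies in no block.

The query leaves $Y$ unchanged and replaces each $\alpha_s$ by $W_s\alpha_s$, where $W_s=O_{\sigma\circ\tau_e^s}$ is unitary. So only the last term of (6) changes. We have

$$W_s\alpha_s-\frac1b\sum_{s'}W_{s'}\alpha_{s'}=W_s(\alpha_s-\bar\alpha)+\frac1b\sum_{s'\ne s}(W_s-W_{s'})\alpha_{s'}.$$

The final term has squared norm at most $\frac4b\sum_{s'\ne s}\|\alpha_{s'}\|^2$. Taking $\Phi=\Phi_i$ in the definition of $G_s$, the triangle inequality gives

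$$\|O\psi\|_{\Phi_i}\le\|\psi\|_{\Phi_i}+\sqrt\Gamma,\qquad\Gamma=\frac4{b^2}\sum_{s\ne s'}\big\langle G_s\|\alpha_{s'}\|^2\big\rangle.\tag{7}$$

**Symmetry.** Fix $u,e,d'$, and replace $\sigma$ by $\sigma\circ\tau_e$. This preserves the distribution of $F$, the transcript $D$, and the event that $w(u)$ lies in block $e$. It shifts the indices of $\alpha_s$ and $G_s$ by one. Therefore

$$\Gamma=\frac4b\sum_{s\ne0}\big\langle G_s\|\alpha_0\|^2\big\rangle.\tag{8}$$

The same symmetry, applied to the middle term of (6), shows that every potential $\Phi$ satisfies

$$\big\langle\Phi(D)\|\alpha_0\|^2\big\rangle\le\|\psi\|_\Phi^2.\tag{9}$$

**Averaging over the block.** Fix $u,e,d'$ and $s\ne0$. Condition on $\sigma$, on all other blocks, and on the position of $w(u)$ within block $e$. This determines $D$. It also determines $\alpha_0$, because $\sigma_z$ does not involve block $e$ when $z_e=0$. If $\alpha_0\ne0$, the argument for (5) gives $|D|\le(b-1)t$.

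Since $b$ is prime, the points $x_l=a_{e,ls}$ for $l=1,\dots,b$ enumerate the block, and

$$L_e(s)=\{(x_l,\sigma(x_{l+1})):1\le l\le b-1\}.$$

Say $w(u)=x_{l_0}$. Reveal $x_{l_0+1},\dots,x_b$, and then $x_{l_0-1},\dots,x_1$. Each of these $b-1$ steps adds one pair of $L_e(s)$ to the transcript. In the first phase, the pair answers a forward query at a known point. In the second phase, it answers a backward query at a known point.

The revealed point is uniform among at least $N/b$ candidates, so each possible answer has probability at most $b/N$. Before each step, the transcript has fewer than $H$ pairs. Hence, for every $i'\ge1$, the step increases $\Phi_{i'}$ in conditional expectation by at most $b\,\Phi_{i'-1}$, while $\Phi_0$ stays constant. Induction on the number of steps, using Pascal's rule, gives

$$\mathbb E[G_s]\le\sum_{j=1}^i\binom{b-1}jb^j\,\Phi_{i-j}(D)\le\sum_{j=1}^ib^{2j}\,\Phi_{i-j}(D).$$

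Substituting this into (8) and applying (9), we get $\Gamma\le4\sum_{j=1}^ib^{2j}\|\psi\|_{\Phi_{i-j}}^2$. The lemma now follows from (7). ∎

### 4.2 Proof of the Ladder Lifting Theorem

*Proof of Theorem 4.2.* Combine the adversary and the challenger into one algorithm and defer all measurements. After padding, this is a unitary algorithm with $Q$ queries that stores the challenger's transcript and decision. Let $\psi_t$ be its family of states after $t$ queries and the following unitary.

We have $\|\psi_0\|_{\Phi_0}=\sqrt\epsilon$. By (5) and condition 2, we have $\|\psi_0\|_{\Phi_i}=0$ for $i\ge1$. Lemma 4.4 and induction show that $\|\psi_t\|_{\Phi_i}$ is at most the coefficient of $\zeta^i$ in $\sqrt\epsilon\,(1-2b\zeta)^{-t}$. In particular,

$$\|\psi_Q\|_{\Phi_m}\le(2b)^m\binom{Q+m-1}m\sqrt\epsilon .$$

Let $\Lambda_T$ project onto the event that the challenger accepts with transcript $T$. Then $\Lambda_T\psi_Q^\pi=0$ unless $T\subseteq\pi$. By condition 3 and Lemma 4.3, we have $\eta\Pr[\mathcal A\text{ wins}]\le\|\psi_Q\|_{\Phi_m}^2$. ∎

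### 4.3 Handling Quantum Advice

Suppose the challenger sends a random challenge $\xi$, independent of $\pi$, and checks the reply with at most $k$ queries. The adversary receives an advice state on $S\ge1$ qubits, which may depend arbitrarily on $\pi$ but not on $\xi$.

**Theorem 4.5.** *Let $b,Q,\eta$ be as in Theorem 4.2, and let $H=b(S+2)Q$. For each $\xi$, let $\Phi_\xi$ be a potential that is at least $1$ on every transcript accepted for $\xi$. Suppose that, for all $|D|\le H$,*

$$\max_\xi\partial\Phi_\xi(D)\le\delta\qquad\text{and}\qquad\mathbb E_\xi\Phi_\xi(D)\le\gamma .$$

*Then every $q$-query adversary with $S$ qubits of advice wins with probability at most $2\eta^{-1}(\sqrt\gamma+2bQ\sqrt\delta)^2$.*

*Proof.* Let $M^\pi\succeq0$ be the acceptance operator on the advice register, averaged over $\xi$. Its entries have degree at most $2Q$. Put $\mu_i=2^{-S}\,\mathbb E_\pi\operatorname{tr}\big((M^\pi)^i\big)$ and $j=\lceil S/2\rceil$. The winning probability is at most

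$$\mathbb E_\pi\|M^\pi\|\le(2^S\mu_{2j})^{1/(2j)}\le2\mu_{2j}^{1/(2j)}.\tag{10}$$

We may assume $\mu_{2j}>0$. Let $\Omega$ be a maximally entangled state of the advice register and a reference register, and set $\psi^\pi=((M^\pi)^j\otimes\mathrm{Id})\Omega$. This family has degree at most $(S+1)Q$, and $\mathbb E_\pi\|\psi^\pi\|^2=\mu_{2j}$. By (4) and (5), we have $\mathbb E_\xi\|\psi\|_{\Phi_\xi}^2\le\gamma\mu_{2j}$.

Run the purified game on $\psi$. The squared norm of the accepting part, averaged over $\pi$ and $\xi$, is $\mu_{2j+1}$. Apply Lemma 4.4 with the potentials $(\delta,\Phi_\xi)$ to each of the $Q$ queries, and then apply Lemma 4.3. This gives

$$\eta\,\mu_{2j+1}\le\mathbb E_\xi\Big(\|\psi\|_{\Phi_\xi}+2bQ\sqrt{\delta\mu_{2j}}\Big)^2\le(\sqrt\gamma+2bQ\sqrt\delta)^2\mu_{2j}.$$

The $\mu_i$ are the moments of a nonnegative random variable, so $\mu_{2j}^{1/(2j)}\le\mu_{2j+1}/\mu_{2j}$ by Jensen's inequality. Substituting into (10) completes the proof. ∎

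## 5 Applications

### 5.1 Generalized Double-Sided Search

Let $R\subseteq X\times X$ be a relation in which each input and each output occurs at most $r_{\max}$ times.

**Corollary 5.1 (Strong direct product).** *Let $k\le N/4$. A $q$-query quantum algorithm outputs $k$ distinct points $x$ with $(x,\pi(x))\in R$ with probability at most*

$$\big(2^{11}(1+q/k)^2\,r_{\max}/N\big)^k .$$

*Proof.* The argument for (3) bounds the success probability of $\mathcal B$ by $(8r_{\max}/N)^k$. Multiply this by the loss (2). ∎

Thus the success probability is at most $2^{-k}$ whenever $q+k\le\frac k{64}\sqrt{N/r_{\max}}$. With (1) in place of Theorem 3.1, the same calculation becomes trivial at $q\approx\sqrt{N/r_{\max}}$, for every $k$.

### 5.2 Sponge Construction

Consider the sponge with rate $r$, capacity $c$ and output length $n\le r$, so that $N=2^{r+c}$. Starting from the zero state, it XORs each padded message block into the first $r$ bits and applies $\pi$. It outputs the first $n$ bits of the final state. The last $c$ bits of a state are its *inner part*.

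**Corollary 5.2 (Preimage resistance with advice).** *Let $N\ge24\ell^2$ and $Q=q+\ell$. Given $S$ qubits of advice and a uniform $\xi\in\{0,1\}^n$, a $q$-query quantum algorithm finds a preimage of $\xi$ with at most $\ell$ padded blocks with probability*

$$O\Big(\frac{\ell SQ+\ell^2Q^2}{2^n}+\frac{\ell^3SQ^3}{2^c}\Big).$$

*For $\ell=1$, the probability is $O\big(SQ/2^n+Q^2/2^{\min\{n,c\}}\big)$.*

*Proof.* Take $k=\ell$ and a prime $b\in(\ell,2\ell]$. Then $\eta^{-1}\le e^5$ and $H=O(\ell SQ)$. Let $\Phi_\xi(D)$ indicate that $D$ contains all calls of an evaluation with at most $\ell$ blocks and output $\xi$. Such an output is determined by one pair of $D$, so we may take $\gamma=H/2^n$.

Suppose that a new pair $(x,y)$ completes such an evaluation.

- If it answers a forward query, consider its last use. Either this is the final call and $y$ begins with $\xi$, or $y$ has the same inner part as an input in $D$.
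- If it answers a backward query, consider its first use. Either this is the first call and $x$ has inner part $0^c$, or $x$ has the same inner part as an output in $D$.

So we may take $\delta=2^{-n}+(H+1)2^{-c}$. For $\ell=1$, only the first alternative occurs in each case, and we may take $\delta=2^{-\min\{n,c\}}$. Now apply Theorem 4.5. ∎

Security with advice was known for the single-round sponge when $r\le c$ [CPZ24]. Corollary 5.2 needs neither restriction.

### 5.3 Davies–Meyer

Let $X=\{0,1\}^n$. The Davies–Meyer function maps $(K,h)$ to $E_K(h)\oplus h$, where $E$ is the ideal cipher. Each pair thus has a *hash value*, the XOR of its input and output blocks. In either direction, distinct answers to one query have distinct hash values.

**Corollary 5.3 (Many collisions).** *Let $16(m+1)\le N$ and $Q=q+2m$. A $q$-query quantum algorithm outputs $m$ collisions on $2m$ distinct inputs with probability at most*

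$$\Big(\frac{2^{20}\,Q^3}{m^2N}\Big)^m .$$

*Proof.* Let $\operatorname{col}(D)$ be the largest number of disjoint collisions in $D$. A new pair raises it by at most one, and at most $|D|$ answers to any query raise it at all. Put $\delta=2Q/N$. Then the potentials $\Phi_i=\delta^{m-i}\mathbf 1\{\operatorname{col}\ge i\}$ form an $(m,\delta^m,2Q)$-ladder.

Theorem 4.2 with $b=2$ and $k=2m$ gives the bound $2^{14m}\binom{Q+m-1}m^2\delta^m$. Since $m\le Q/2$, we have $\binom{Q+m-1}m^2\le(32Q^2/m^2)^m$. ∎

The success probability is therefore at most $2^{-m}$ when $Q\le2^{-7}m^{2/3}N^{1/3}$. Hamoudi and Magniez [HM23] showed that this order is optimal for random functions. For $m\gg N^{1/4}$, the threshold lies beyond the $\sqrt N$ queries covered by [CM26].

**Corollary 5.4 (Preimage resistance with advice).** *Let $Q=q+1$. Given $S$ qubits of advice, a $q$-query quantum algorithm finds a Davies–Meyer preimage of a uniform $\xi$ with probability $O((SQ+Q^2)/N)$.*

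*Proof.* We may assume $N\ge24$. Let $\Phi_\xi(D)$ indicate that some pair of $D$ has hash value $\xi$. Apply Theorem 4.5 with $k=1$, $b=2$, $\delta=1/N$ and $\gamma=H/N$. ∎

## A Deferred Proofs

*Proof of Lemma 2.3.* Reveal the values of $\sigma$ on the first entries of $T$, one at a time. After $i$ values have been revealed, the next is uniform among at least $N-i$ points. At most $k$ of these are second entries of $T$. So $T$ is good with probability at least

$$\prod_{i=0}^{k-1}\Big(1-\frac k{N-i}\Big)=g .$$

This product increases with $N$ and equals $\binom{2k}k^{-1}\ge4^{-k}$ at $N=2k$. It is also the probability that a uniform $k$-subset of $X$ avoids a fixed $k$-subset. A union bound therefore gives $g\ge1-k^2/N$.

For uniformity, let $\theta$ be any cipher that fixes every second entry of $T$. Then $T$ is good for $\theta\circ\sigma$ exactly when it is good for $\sigma$, and in that case $(\theta\circ\sigma)[T]=\theta\circ\sigma[T]$. The conditional distribution of $\sigma[T]$ is thus invariant under all such $\theta$. These ciphers act transitively on $\{\pi:T\subseteq\pi\}$, so the distribution is uniform on that set. ∎
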